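\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Relations between multisymmetric functions]
{Generators and relations for the ring of multisymmetric functions}
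\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Rydh's minimal set of generators for the ring
$(A[x_1,\dots,x_r]^{\otimes d})^{\mathfrak S_d}$ to a finite presentation,
valid over every commutative ring $A$. The relations have degree at most
$2d-2$ in each variable, and this is optimal for every $A$ when $r\geq2$. The
resulting total degree bound $2r(d-1)$ is attained when $d$ is a power of a
prime that is not invertible in $A$.

In characteristic zero the relations are generated in total degree
$O(d\log^2d)$, independently of $r$. For $r\geq d$, relations of degree at least
a constant times $d(\log d/\log\log d)^{3/2}$ are needed. The previous upper and
lower bounds were $d^2-d+2$ and $2d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-zero commutative ring and let $d\geq2$ and $r\geq1$ be
integers. The ring of multisymmetric functions
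$$\Gamma^d=\bigl(A[x_1,\dots,x_r]^{\otimes_A d}\bigr)^{\mathfrak S_d}$$
is graded by multidegree in $\N^r$. Its generators in characteristic zero go
back to Schl\"afli and Junker~\cite{Sch,Jun}. Over an arbitrary ring,
Fleischmann~\cite{Fle} bounded their degrees, Vaccarino~\cite{Vac} gave a small
generating set, and Rydh~\cite{Ryd} found a minimal one.

To state Rydh's result, write a non-zero $\beta\in\N^r$ as $k\alpha$ with
$\gcd(\alpha)=1$, and let $X_\beta=e_k(x^\alpha)$ be the $k$th elementary
symmetric function of the $d$ copies of $x^\alpha$. For a prime $p$, let
$Q_p(n)\in\N[t]$ have the base $p$ digits of $n$ as coefficients, and put
$Q_p(\beta)=\sum_iQ_p(\beta_i)$. Polynomials are compared by their values at
large $t$. Let $\cC$ be the set of non-zero $\beta$ such that $|\beta|\leq d$,
or $Q_p(\beta)\leq Q_p(d)$ for some prime $p$ that is not invertible in $A$.
Then \cite[Thm.~7.19]{Ryd} says that the $X_\beta$ with $\beta\in\cC$ minimally
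generate $\Gamma^d$. We let $S=A[X_\beta:\beta\in\cC]$ be the polynomial ring on
these generators and $\cR$ the kernel of $S\to\Gamma^d$. We let $\rho_A(d,r)$
be the least $n\geq0$ such that $\cR$ is generated in total degree at most $n$.

The relations, which are not treated in~\cite{Ryd}, are less well understood.
Junker studied them in characteristic zero, and Feshbach~\cite{Fes} gave a
presentation in characteristic two. Infinite presentations over any ring are due
to Vaccarino~\cite{Vac} and Domokos~\cite{Dom}. Over a field, Symonds'
regularity theorem~\cite{Sym}, applied to the primary invariants $e_k(x_i)$,
gives $\rho_A(d,r)\leq rd(d-1)$. Over a field in which $d!$ is invertible,
Domokos~\cite{Dom} deduced the bound $d^2-d+2$ from a theorem of
Derksen~\cite{Der}. Domokos and Pusk\'as~\cite{DP} then showed that
$\rho_\C(d,r)\geq2d$ for $r\geq d$, and observed that equality holds for $d=2$
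and, by their main theorem, for $d=3$.

Each monomial multisymmetric function $z_\nu$ of length $|\nu|>d$ vanishes in
$\Gamma^d$ and gives a relation $\sigma(z_\nu)\in\cR$, see \S\ref{S:stable}. Our
main result completes Rydh's theorem to a finite presentation, cf.\
Theorem~\ref{T:main}.

\begin{theorem*}
For every ring $A$, the minimal generators $X_\beta$, $\beta\in\cC$, give a
presentation
$$\Gamma^d\cong S\big/\bigl(\sigma(z_\nu)\;:\;|\nu|>d,\
\mdeg z_\nu\leq(2d-2,\dots,2d-2)\bigr).$$
If $r\geq2$, no entry of the bound can be lowered. If moreover $d$ is a power of
a prime that is not invertible in $A$, then a relation of multidegree
$(2d-2,\dots,2d-2)$ is needed.
\end{theorem*}

This gives the counterpart for relations of Fleischmann's bound $r(d-1)$ for
generators, cf.\ Corollary~\ref{C:total}.

\begin{corollary*}
For every ring $A$ we have $\rho_A(d,r)\leq2r(d-1)$. Equality holds if $r\geq2$
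and $d$ is a power of a prime that is not invertible in $A$.
\end{corollary*}

In characteristic zero we determine the degree of the relations, for large $r$,
up to a factor $(\log d)^{1/2+o(1)}$, cf.\ Theorem~\ref{T:zero}.

\begin{theorem*}
There are absolute constants $C_1,C_2>0$ such that for every $\Q$-algebra $A$,
all sufficiently large $d$ and all $r\geq d$,
$$C_1\,d\Bigl(\frac{\log d}{\log\log d}\Bigr)^{3/2}\leq\rho_A(d,r)\leq
C_2\,d\log^2d.$$
The upper bound holds for all $d\geq2$ and $r\geq1$.
\end{theorem*}

Thus the value $2d$ found for $d=2,3$ does not persist, and no linear bound
holds. We do not determine the exact power of $\log d$, and the set of relations
in the main theorem is in general not minimal.

The first two sections, \S\S\ref{S:upper}--\ref{S:lower}, contain two
self-contained results on multilinear forms. They are used only in
\S\ref{S:zero}, and a reader interested in the main theorem may skip them. In
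\S\ref{S:stable} we translate relations into polynomial functions on the group
of power series with constant term $1$. The main theorem is proved in
\S\ref{S:main} and the bounds in characteristic zero in \S\ref{S:zero}. We end
with some remarks in \S\ref{S:remarks}.

\section{Multilinear forms and an analytic estimate}\label{S:upper}

\begin{definition}
Let $H=\C[[t_1,\dots,t_q]]$ and let $H_k$ be the space of homogeneous
polynomials of degree $k$. An \emph{$m$-form of weight $N$} is a sum of
$m$-linear forms on the spaces $H_{k_1}\times\dots\times H_{k_m}$ with
$\sum k_i=N$. We view it as an $m$-linear form on $H$. Let $b\in H$ have no
constant term. The form $P$ has \emph{order at most $K$ at $b$} if
$$P(b^{a_1}h_1,\dots,b^{a_m}h_m)=0\qquad
\text{for all $h_i\in H$ whenever }a_1+\dots+a_m>K.$$
It has \emph{order at most $K$} if this holds for every such $b$.
\end{definition}

\begin{mainlemma}\label{ML}
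There is an absolute constant $C$ such that every non-zero $m$-form of weight
$N$ and order at most $K$ satisfies $N\leq C(m+K)\log^2(2m)$.
\end{mainlemma}

The proof takes a point where the form is maximal and approximates its
coordinates by multiples of powers of a single polynomial $b$.

\begin{para}
Give $H_1$ a Hermitian norm. For $f\in H_k$ let $\|f\|$ be the infimum of
$\sum|\lambda_i|$ over all expressions $f=\sum\lambda_i\ell_i^k$ with unit
vectors $\ell_i$. If $v_1,\dots,v_s$ are unit vectors orthogonal to a unit
vector $\ell$, and $1\leq s\leq k$, then
\begin{equation}\label{E:norm}
\|\ell^{k-s}v_1\cdots v_s\|\leq(e^3s/k)^{s/2}.
\end{equation}
Indeed, for a unit vector $v\perp\ell$, the element
$\binom ks\varepsilon^s\ell^{k-s}v^s$ is the average of
$\bar\theta^s(\ell+\varepsilon\theta v)^k$ over $|\theta|=1$. Taking
$\varepsilon^2=s/k$ and using $\binom ks\geq(k/s)^s$ gives
$\|\ell^{k-s}v^s\|\leq(es/k)^{s/2}$. Further, $s!\,v_1\cdots v_s$ is the average
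of $\bar\theta_1\cdots\bar\theta_s(\sum\theta_iv_i)^s$, and $s^s/s!\leq e^s$.

For $f\in\Sym^s(\ell^\perp)$ let $|f|$ be the infimum of $\sum|\lambda_i|$ over
all expressions $f=\sum\lambda_iv_{i1}\cdots v_{is}$ with unit vectors
$v_{ij}\perp\ell$. Then $|ff'|\leq|f||f'|$. Write $b\in H_j$ as
$\sum_s\ell^{j-s}b_s$ with $b_s\in\Sym^s(\ell^\perp)$, and put $\kappa=6912$. We
call $b$ \emph{good at $\ell$} if
$$b_0\neq0\qquad\text{and}\qquad
|b_s|\leq\kappa\binom js2^s|b_0|\quad\text{for all }s.$$
\end{para}

In the next lemma we use heavy-tailed random weights so that one term dominates
at a given point. This idea comes from random partitions of finite metric
spaces~\cite{CKR,MPX}.

\begin{lemma}\label{L:good}
Let $\ell_1,\dots,\ell_m$ be unit vectors, let $k_1,\dots,k_m\geq0$, and let
$j\geq2\log_2(2m)$ be an integer. There is a $b\in H_j$ such that the indices
$i$ for which $b$ is good at $\ell_i$ carry at least half of $\sum k_i$.
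\end{lemma}

\begin{proof}
Let $b=\sum_c\theta_cU_c^{-2}\ell_c^j$, where the $\theta_c$ are uniform on the
unit circle, the $U_c$ are uniform on $(0,1)$, and all are independent. It
suffices to show that $b$ is good at $\ell=\ell_i$ with probability at least
$1/2$.

Write $\ell_c=\alpha_c\ell+v_c$ with $v_c\perp\ell$, and put
$$\lambda_c=|\alpha_c|^{j/2},\qquad\lambda=\sum_c\lambda_c,\qquad
\lambda'_c=\max(|\alpha_c|,1/2)^{j/2}.$$
Then $\lambda\geq\lambda_i=1$ and
$\sum\lambda'_c\leq\lambda+m2^{-j/2}\leq2\lambda$. We have
$$b_0=\sum_c\theta_cU_c^{-2}\alpha_c^j,\qquad
|b_s|\leq\binom js\sum_cU_c^{-2}|\alpha_c|^{j-s}
\leq\binom js2^s\sum_c(\lambda'_c/U_c)^2.$$
Each of the following events has probability at most $1/6$.
\begin{enumerate}
\item $\max_c\lambda_c/U_c<\lambda/2$. The probability is
$\prod_c\max(0,1-2\lambda_c/\lambda)\leq e^{-2}$.
\item $|b_0|<\frac13\max_c(\lambda_c/U_c)^2$. Condition on everything except
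the phase of the largest term of $b_0$. The probability is then at most
$\arcsin(1/3)/\pi$.
\item $\sum_c(\lambda'_c/U_c)^2\geq(24\lambda)^2$. This implies
$\sum_c\min\bigl(1,(\lambda'_c/(24\lambda U_c))^2\bigr)\geq1$. Since
$\int_0^\infty\min(1,a^2/u^2)\,du=2a$, the last sum has expectation at most
$\sum_c2\lambda'_c/(24\lambda)\leq1/6$.
\end{enumerate}
Outside these events $|b_0|\geq\lambda^2/12$, and $b$ is good at $\ell$ because
$12\cdot24^2=\kappa$.
\end{proof}

\begin{lemma}\label{L:approx}
There is an absolute constant $\kappa_1$ with the following property. If
$b\in H_j$ is good at $\ell$, and $a,j\geq1$ and $k\geq\kappa_1j^2a$, then
$\ell^k=u+u'$ with $u'\in b^aH_{k-aj}$ and $\|u\|\leq16^{-a}$.
\end{lemma}

\begin{proof}
Put $\kappa_2=16e^{5/2}\kappa^2$ and $\kappa_1=(16\kappa_2)^2$. We may assume
that $b_0=1$. Expand
$$\ell^k=\ell^{k-2aj}\bigl(b+(\ell^j-b)\bigr)^{2a}$$
and let $u$ be the sum of the terms with more than $a$ factors $\ell^j-b$. The
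other terms are divisible by $b^a$. Since $\ell^j-b$ has no term $\ell^j$, we
have $u=\sum_{a<s\leq2aj}\ell^{k-s}u_s$ with $u_s\in\Sym^s(\ell^\perp)$. The
components of both $b$ and $\ell^j-b$ are bounded by the coefficients of
$\kappa(1+2z)^j$. Hence, for $s>a$,
$$|u_s|\leq(2\kappa)^{2a}\binom{2aj}s2^s\leq(2\kappa)^{2s}(4eaj/s)^s.$$
By~\eqref{E:norm},
$$\|\ell^{k-s}u_s\|\leq\Bigl(\frac{\kappa_2^2a^2j^2}{sk}\Bigr)^{s/2}
\leq\Bigl(\frac{\kappa_2^2aj^2}{k}\Bigr)^{s/2}\leq16^{-s}.$$
Summing over $s>a$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{ML}]
Choose $k_1,\dots,k_m$ with sum $N$ such that the form $P$ is non-zero on
$\prod H_{k_i}$. Choose unit vectors $\ell_i$ that maximize
$\mu=|P(\ell_1^{k_1},\dots,\ell_m^{k_m})|$. Then $\mu>0$, and
$|P(f_1,\dots,f_m)|\leq\mu\prod\|f_i\|$ for $f_i\in H_{k_i}$.

Let $j=2\lceil\log_2(2m)\rceil$ and take $b$ from Lemma~\ref{L:good}. Put
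$a_i=\lfloor k_i/(\kappa_1j^2)\rfloor$ if $b$ is good at $\ell_i$, and $a_i=0$
otherwise. Then $a=\sum a_i$ is at least $N/(2\kappa_1j^2)-m$.

For each $i$ with $a_i\geq1$ write $\ell_i^{k_i}=u_i+u_i'$ as in
Lemma~\ref{L:approx}, and note that $\|u_i'\|\leq2$. This expands
$P(\ell_1^{k_1},\dots,\ell_m^{k_m})$ into at most $2^a$ terms. Consider the term
in which $u_i'$ is chosen exactly for $i\in T$. It vanishes if
$\sum_{i\in T}a_i>K$. Otherwise its absolute value is at most
$\mu\,2^a16^{K-a}$. Thus $1\leq4^a16^{K-a}$, that is, $a\leq2K$. Hence
$N\leq2\kappa_1j^2(2K+m)$.
\end{proof}

\section{Forms of large weight}\label{S:lower}

The construction below has two layers. A determinant gives small order at
series that vanish to high order. A dimension count, similar to those used for
auxiliary polynomials in Diophantine approximation~\cite{FW}, then gives small
order at polynomials of low degree.

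\begin{proposition}\label{P:example}
For every sufficiently large integer $J$ there are integers
$q\leq m\leq J^{5J^2}$ and a non-zero $m$-form on $\C[[t_1,\dots,t_q]]$ of
weight $J^3m$ and order at most $2m$.
\end{proposition}

\begin{proof}
Put
\begin{gather*}
u=J^2,\qquad k=J(u+1),\qquad D=\binom{k+u}u,\qquad a=DJ,\\
q=J^{3J},\qquad M=q^J,\qquad m=DM.
\end{gather*}
Then $J^u\leq D\leq(e(J+2))^u$. For large $J$ it follows that
$q\leq a\leq m\leq J^{5J^2}$.

\smallskip
\textbf{I)} \emph{The determinant.} Let
$T=\C[\xi_1,\dots,\xi_u]/(\xi)^{k+1}$, which has dimension $D$. For a
$q\times u$ matrix $Z$ and $h_1,\dots,h_D\in H$, let
$\Delta(h_1,\dots,h_D)(Z)$ be the determinant of the elements $h_i(Z\xi)\in T$
in the monomial basis. The degrees of these monomials add up to
$u\binom{k+u}{u+1}=ua$. So $\Delta$ takes values in the space $E$ of polynomials
$f$ with $f(Z\gamma)=\det(\gamma)^af(Z)$ for all $\gamma\in\GL_u$.

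By Cauchy's formula, $E$ is the irreducible $\GL_q$-module of highest weight
$(a^u)$. The values of $\Delta$ span a non-zero submodule, so they span $E$.
Weyl's dimension formula gives
\begin{equation}\label{E:weyl}
\dim E=\prod_{i=1}^u\prod_{l=u+1}^q\frac{a+l-i}{l-i}
\geq\binom{a+q-1}{a}^u(a+1)^{-u^2}.
\end{equation}
Indeed, each inner product is obtained from $\prod_{l=1}^{q-1}(1+a/l)$ by
omitting $u-1$ factors.

Take independent matrices $Z_1,\dots,Z_M$. Let $W$ be the space of polynomials
that are homogeneous of degree $a$ in each of their $uM$ columns. Then
$\Delta^{\otimes M}$ is an $m$-linear map $H^m\to W$ whose values span
$E^{\otimes M}$. For any linear functional $\omega$ on $W$, the composite
$P=\omega\circ\Delta^{\otimes M}$ is an $m$-form of weight $uaM=J^3m$.

\smallskip
\textbf{II)} \emph{$P$ has order at most $m$ at every $b\in(t)^J$.} Suppose
that $\Delta(b^{a_1}h_1,\dots,b^{a_D}h_D)$ is non-zero at $Z$. For $l\geq1$, the
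number of $i$ with $a_i\geq l$ is then at most $\dim b(Z\xi)^lT$. This is at
most $\binom{k-lJ+u}u$, and is zero if $lJ>k$. Therefore
$$\sum_ia_i\leq\sum_{1\leq l\leq k/J}\binom{k-lJ+u}u
\leq\frac1J\sum_{i=0}^{k-1}\binom{i+u}u=\frac1J\binom{k+u}{u+1}=D.$$
Apply this to each of the $M$ factors.

\smallskip
\textbf{III)} \emph{Choice of $\omega$.} Let $b$ be a polynomial of degree less
than $J$ without constant term. It has at most $q^J=M$ coefficients. Write
$b(Z\xi)=\sum_\gamma b_\gamma(Z)\xi^\gamma$, where $\gamma\neq0$ takes at most
$u^J$ values. Each $b_\gamma(Z)$ is linear in $b$ and has multidegree $\gamma$
in the columns of $Z$. Let $\mathfrak b$ be the ideal generated by all the
$b_\gamma(Z_l)$. If $\sum a_i>m$, then
$\Delta^{\otimes M}(b^{a_1}h_1,\dots,b^{a_m}h_m)$ lies in
$\mathfrak b^{m+1}\cap W$. Let $W'$ be the sum of these intersections over all
such $b$.

There are at most $(m+2)^{u^JM}$ monomials of degree $m+1$ in the
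$b_\gamma(Z_l)$. As $b$ varies, each of them spans a space of dimension at most
$(m+2)^M$. This space consists of multihomogeneous polynomials of total degree
at least $m+1$. Lowering the degree in one column from $i\leq a$ to $i-1$
multiplies the number of monomials by $i/(i+q-1)\leq a/(a+q-1)$. So the
multiples in $W$ of one such polynomial form a space of dimension at most
$$\Bigl(1+\frac{q-1}a\Bigr)^{-m}\dim W\leq2^{-(q-1)M/J}\dim W.$$
Here we used $q\leq a$ and $m/a=M/J$. Since $\dim W=\binom{a+q-1}a^{uM}$,
\eqref{E:weyl} gives
$$\frac{\dim W'}{\dim E^{\otimes M}}\leq
\Bigl((m+2)^{u^J+1}(a+1)^{u^2}2^{-(q-1)/J}\Bigr)^M.$$
The logarithm of the first two factors is $O(J^{2J+2}\log J)$, while
$q/J=J^{3J-1}$. So the ratio is less than $1$ for large $J$. Choose $\omega$
vanishing on $W'$ but not on $E^{\otimes M}$. Then $P\neq0$, and $P$ has order
at most $m$ at every $b$ of degree less than $J$.

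\smallskip
\textbf{IV)} \emph{Conclusion.} Any $b$ is a sum $b'+b''$ with $b'$ as in III)
and $b''$ as in II). Expanding the powers of $b'+b''$ shows that $P$ has order
at most $2m$ at $b$.
\end{proof}

\section{Relations and polynomial functions}\label{S:stable}

\begin{para}
Let $\nu=(\nu_\alpha)$ be a finitely supported family of non-negative integers
indexed by $\N^r\setminus0$, and let $|\nu|=\sum\nu_\alpha$. If $|\nu|\leq d$,
let $z_\nu\in\Gamma^d$ be the sum of the distinct permutations of a tensor with
$\nu_\alpha$ factors $x^\alpha$ for each $\alpha$ and $d-|\nu|$ factors $1$.
These elements form a basis, and $\mdeg z_\nu=\sum\nu_\alpha\alpha$.

Setting the last copy of the variables to zero gives a surjection
$\Gamma^{d+1}\to\Gamma^d$, which is bijective in total degree at most $d$. Let
$\Lambda$ be the graded inverse limit, and let $\Lambda_+$ be its part of
positive degree. The $z_\nu$, for all $\nu$, form a basis of $\Lambda$. The
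kernel $I$ of $\Lambda\to\Gamma^d$ is spanned by the $z_\nu$ with $|\nu|>d$.

The ring $\Lambda$ is the polynomial ring in all the $X_\beta$,
cf.~\cite{Vac}. Indeed, they generate it by Rydh's theorem for large $d$, and
in each multidegree there are as many monomials in the $X_\beta$ as basis
elements $z_\nu$. So we view $S$ as a subring of $\Lambda$, and $\cR=S\cap I$.

For $\beta\notin\cC$ choose an element $\sigma(X_\beta)\in S$ of multidegree
$\beta$ with the same image in $\Gamma^d$ as $X_\beta$. This defines a graded
ring retraction $\sigma\colon\Lambda\to S$ with $\sigma(I)=\cR$. Note that every
$\beta\in\cC$ satisfies $\beta\leq(d,\dots,d)$. If some entry of $\beta\in\cC$
equals $d$, then the others are zero.
\end{para}

\begin{lemma}\label{L:split}
Put $Y_\beta=X_\beta-\sigma(X_\beta)$ for $\beta\notin\cC$. Then
$$I/\Lambda_+I=\cR/S_+\cR\ \oplus\ \bigoplus_{\beta\notin\cC}AY_\beta,$$
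where the $AY_\beta$ are free. The left side is finitely generated in each
multidegree and commutes with base change. If $A$ is a field, then
$\cR\subseteq S_+^2$ and $\cR/S_+\cR=(I\cap\Lambda_+^2)/\Lambda_+I$.
\end{lemma}

\begin{proof}
The ring $\Lambda$ is a polynomial ring over $S$ in the $Y_\beta$. If $(Y)$ is
the ideal they generate, then $I=\cR\oplus(Y)$ and
$\Lambda_+I=S_+\cR\oplus\Lambda_+(Y)$. This gives the decomposition. The second
claim holds because $I/\Lambda_+I$ is the cokernel of the map
$\Lambda_+\otimes I\to I$ of free modules, which is defined over $\mathbb Z$.
Over a field, $\cR\subseteq S_+^2$ because the generators are minimal. The last
formula follows, since $Y_\beta\equiv X_\beta$ modulo $\Lambda_+^2$.
\end{proof}

\begin{para}
In the rest of this section $A=\Bbbk$ is an algebraically closed field. Let
$\m$ be the maximal ideal of $\Bbbk[[x_1,\dots,x_r]]$ and let $G=1+\m$. Write
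$c_\alpha(f)$ for the coefficient of $x^\alpha$ in $f$. A \emph{function} on $G$
or on $\m$ is a polynomial in the $c_\alpha$ with $\alpha\neq0$. Its
\emph{degree} is its degree as a polynomial. We also give $c_\alpha$ the
\emph{weight} $\alpha$ and the \emph{total weight} $|\alpha|$. We only consider
functions without constant term.

Identify functions with the graded dual of $\Lambda_+$ by making the monomials
$c^\nu=\prod c_\alpha^{\nu_\alpha}$ dual to the $z_\nu$. For $g\in G$ we have
$g^{\otimes n}=\sum_{|\nu|\leq n}c^\nu(g)z_\nu$ for all $n$. Hence
$g\mapsto\sum_\nu c^\nu(g)z_\nu$ is multiplicative, and for a function $\phi$ we
get
\begin{equation}\label{E:cocycle}
\partial\phi(g,h):=\phi(gh)-\phi(g)-\phi(h)
=\sum_{\mu,\nu\neq0}c^\mu(g)c^\nu(h)\langle\phi,z_\mu z_\nu\rangle.
\end{equation}
We call $\phi$ \emph{additive} if $\partial\phi=0$. We call it
\emph{admissible} if $\partial\phi$ has degree at most $d$ in $g$, and hence
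also in $h$. The next statement is a form of the usual description of relations
by symmetric $2$-cocycles.
\end{para}

\begin{proposition}\label{P:dual}
The dual of $(I/\Lambda_+I)_\beta$ is the space of admissible functions of
weight $\beta$ modulo those of degree at most $d$. The dual of
$(\cR/S_+\cR)_\beta$ is the further quotient by the additive functions. The
additive functions of weight $\beta$ form a line.
\end{proposition}

\begin{proof}
The annihilator of $I$ consists of the functions of degree at most $d$.
By~\eqref{E:cocycle}, the annihilators of $\Lambda_+I$ and $\Lambda_+^2$ consist
of the admissible and the additive functions, respectively. Now use
Lemma~\ref{L:split} and the fact that $(\Lambda_+/\Lambda_+^2)_\beta$ has basis
$X_\beta$.
\end{proof}

\begin{para}
A function $\psi$ on $\m$ is \emph{invariant} if $\psi(gf)=\psi(f)$ for all
$g\in G$ and $f\in\m$. The \emph{leading form} of a function $\phi$ on $G$ is
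its homogeneous part of highest degree, viewed as a function on $\m$.

Write $y=x_1$ and $B'=\Bbbk[[x_2,\dots,x_r]]$, with maximal ideal $\m'$. Let
$s=s(f)$ be the coefficient of $y$ in $f\in\m$. If $s\neq0$, there is a unique
$F\in\m'$ such that $f$ vanishes at $y=F$, and then $f=sg(y-F)$ with $g\in G$.
So a homogeneous invariant $\psi$ of degree $n$ satisfies
\begin{equation}\label{E:W}
\psi(f)=s^n\psi(y-F).
\end{equation}
In particular, $\psi=0$ if $\psi(y-F)=0$ for all $F\in\m'$.
\end{para}

\begin{lemma}\label{L:lead}
The leading form of an admissible function of degree $n>d$ is invariant.
Conversely, if $\psi$ is a homogeneous invariant of degree $d+1$, then
$g\mapsto\psi(g-1)$ is admissible.
\end{lemma}

\begin{proof}
Let $\phi$ have degree $n>d$ and leading form $\psi$, and put $g=1+f$. As
$gh=1+hf+(h-1)$, the part of degree $n$ in $f$ of $\partial\phi(g,h)$ is
$\psi(hf)-\psi(f)$. There is no part of higher degree. Both claims follow.
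\end{proof}

\section{Relations over an arbitrary ring}\label{S:main}

We keep the algebraically closed field $\Bbbk$ until Theorem~\ref{T:main}.
Functions on $B'$ are polynomials in the coefficients, now including the
constant term, which has weight $0$.

\begin{lemma}\label{L:two}
Let $w\geq1$ and $\gamma\in\N^{r-1}$. Consider the functions $\Phi$ on $B'$,
homogeneous of degree $w$ and weight $\gamma$, such that
\begin{equation}\label{E:two}
\Phi(v_1)+\Phi(v_2)=\Psi(v_1+v_2,v_1v_2)
\end{equation}
for some polynomial function $\Psi$. They form a space of dimension at most one.
\end{lemma}

\begin{proof}
The case $\gamma=0$ is trivial, so let $\gamma\neq0$. Given $\Phi$ and $\Psi$,
we may replace $B'$ by a finite-dimensional quotient. Let $E$ be its linear
dual, which is a $B'$-module. Differentiating~\eqref{E:two} in the direction
$(\eta,-\eta)$ gives
$$d\Phi_{v_1}(\eta)-d\Phi_{v_2}(\eta)
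=L_{v_1,v_2}\bigl((v_2-v_1)\eta\bigr),$$
where $L_{v_1,v_2}\in E$ depends polynomially on $(v_1,v_2)$.

Fix $v_1=v$ and let $v_2=t$ be a scalar variable. Put $\ell=d\Phi_1$, so that
$d\Phi_t=t^{w-1}\ell$. Then $d\Phi_v-t^{w-1}\ell$ lies in $(t-v)E[t]$, and hence
so does $d\Phi_v-v^{w-1}\ell$. The latter element does not involve $t$, and
$t-v$ is monic, so it is zero. As $\ell$ has weight $\gamma$, we obtain
$$d\Phi_v(\eta)=\lambda\,c_\gamma(v^{w-1}\eta)$$
for a scalar $\lambda$ that depends linearly on $\Phi$.

If $\lambda=0$, then either $\Phi=0$, or $\Bbbk$ has characteristic $p>0$ and
$\Phi$ is a $p$th power. This proves the lemma unless the characteristic $p$
divides both $w$ and $\gamma$.

In that case $\Phi(1+tx^{\gamma/p})$ is a multiple of $t^p$, by weight. Its
derivative in $t$ is therefore zero. It also equals
$\lambda\binom{w-1}{p-1}t^{p-1}$, and $\binom{w-1}{p-1}\equiv1\pmod p$. So
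$\lambda=0$ and $\Phi=\Phi_1^p$. The map $(v_1,v_2)\mapsto(v_1+v_2,v_1v_2)$ is
\'etale where $v_1-v_2$ is a unit. Thus~\eqref{E:two} gives $d\Psi=0$, and
$\Psi$ is also a $p$th power. Hence $\Phi_1$ satisfies~\eqref{E:two}, with
degree $w/p$ and weight $\gamma/p$. We conclude by induction on $w$.
\end{proof}

\begin{proposition}\label{P:key}
If $\beta_1\geq2d-1$, then $\dim_\Bbbk(I/\Lambda_+I)_\beta\leq1$.
\end{proposition}

\begin{proof}
Write $\beta=(w,\gamma)$ and note that $w>d$. To an admissible function $\phi$
of weight $\beta$ we attach the function $\Phi(v)=\phi(1+yv)$ on $B'$. It is
homogeneous of degree $w$ and weight $\gamma$. By Proposition~\ref{P:dual} and
Lemma~\ref{L:two}, it suffices to prove two claims: if $\Phi=0$ then
$\deg\phi\leq d$, and $\Phi$ satisfies~\eqref{E:two}.

Let $u\in1+\m'$ and let $g\in G$ have degree at most one in $y$. Then
$\phi(u)=0$. Also $\partial\phi(u,g)=0$, because a monomial of degree at most
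$d$ in the coefficients of $g$ has weight at most $d<w$ in $y$. Hence
\begin{equation}\label{E:unit}
\phi(ug)=\phi(g).
\end{equation}
If $\Phi=0$, it follows that $\phi$ vanishes on all $g$ of degree at most one in
$y$. So its leading form vanishes on all $y-F$. By Lemma~\ref{L:lead}
and~\eqref{E:W}, this forces $\deg\phi\leq d$.

For the second claim we have
$$\Phi(v_1)+\Phi(v_2)=\phi\bigl(1+y(v_1+v_2)+y^2v_1v_2\bigr)
-\partial\phi(1+yv_1,1+yv_2).$$
We must show that the last term is a polynomial function of $(v_1+v_2,v_1v_2)$.
For $u_i\in1+\m'$ and $v_i\in B'$ put
$$\Theta(u_1,v_1;u_2,v_2)=\partial\phi(u_1+yv_1,u_2+yv_2).$$
This has degree at most $d$ in each pair $(u_i,v_i)$, and it is homogeneous of
degree $w$ in $(v_1,v_2)$. In particular it vanishes if $w>2d$.

Insert powers of the constant terms of the $u_i$ to make $\Theta$ homogeneous of
degree $d$ in each pair. Equation~\eqref{E:unit} gives
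$$\Theta(uu_1,uv_1;u_2,v_2)=\Theta(u_1,v_1;uu_2,uv_2)$$
for $u,u_1,u_2\in1+\m'$. By homogeneity and density this holds for all
$u,u_1,u_2\in B'$. It also holds for each component of given bidegree in
$(v_1,v_2)$. The component of degree $d$ in $v_1$ does not involve $u_1$, and we
write it as $\Theta_1(v_1;u_2,v_2)$. Then
$$\Theta_1(v_1;u_2,v_2)=\Theta_1(1;v_1u_2,v_1v_2).$$
If $w=2d$, then $\Theta=\Theta_1$ does not involve $u_2$, so it is a function of
$v_1v_2$. If $w=2d-1$, then $\Theta_1$ is linear in $u_2$, and by the symmetry
of $\partial\phi$ we get
\begin{align*}
\Theta(1,v_1;1,v_2)&=\Theta_1(1;v_1,v_1v_2)+\Theta_1(1;v_2,v_1v_2)\\
&=\Theta_1(1;v_1+v_2,v_1v_2).\qedhere
\end{align*}
\end{proof}

The next result supplies the relations that cannot be omitted.

\begin{proposition}\label{P:sharp}
Let $A=\Bbbk$ and let $\alpha=(d-1,\alpha')\in\cC$, with $\alpha'\neq0$ and
$\gcd(\alpha)$ invertible in $\Bbbk$. Then $(\cR/S_+\cR)_{2\alpha}\neq0$.
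\end{proposition}

\begin{proof}
Let $y_1,\dots,y_d$ be the copies of $y$, and let $v_1,\dots,v_d$ be the copies
of the monomial in $x_2,\dots,x_r$ with exponent $\alpha'$. Put
$$E_i=\prod_{l\neq i}y_l=\sum_{a=0}^{d-1}(-y_i)^ae_{d-1-a}(y),\qquad
u=\sum_iv_iE_i\in\Gamma^d.$$
Modulo $(\Gamma^d_+)^2$ we have
$u\equiv\pm e_1(x^\alpha)\equiv\pm\gcd(\alpha)X_\alpha$. The second congruence
is Newton's identity. Next,
$$E_i^2=e_{d-1}(y)E_i-e_d(y)\,e_{d-2}(y_l:l\neq i),\qquad
E_iE_j=e_d(y)\prod_{l\neq i,j}y_l\quad(i\neq j).$$
Hence $u^2=e_{d-1}(y)u'+e_d(y)u''$ with $u',u''\in\Gamma^d_+$.

Both $e_{d-1}(y)$ and $e_d(y)$ are among the generators, and they differ from
$X_\alpha$. Lifting the identity to $S$ therefore gives an element of
$\cR_{2\alpha}$ in which $X_\alpha^2$ has the non-zero coefficient
$\gcd(\alpha)^2$. This element is not in $S_+\cR$, because
$S_+\cR\subseteq S_+^3$ by Lemma~\ref{L:split}.
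\end{proof}

\begin{theorem}\label{T:main}
Let $A$ be any non-zero ring.
\begin{enumerate}
\item The ideal $\cR$ is generated by the elements $\sigma(z_\nu)$ with
$|\nu|>d$ and $\mdeg z_\nu\leq(2d-2,\dots,2d-2)$.
\item If $r\geq2$, every multihomogeneous generating set of $\cR$ contains an
element of multidegree $(2d-2,2,0,\dots,0)$, and likewise for every permutation
of the entries.
\item If $r\geq2$ and $d$ is a power of a prime $p$ that is not invertible in
$A$, every such set contains an element of multidegree $(2d-2,\dots,2d-2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A\to\Bbbk$ be a homomorphism to an algebraically closed field. The set
$\cC$ for $\Bbbk$ is contained in the set $\cC$ for $A$. So if $\beta\notin\cC$,
Lemma~\ref{L:split} shows that $(\cR/S_+\cR)_\beta\otimes_A\Bbbk$ has the same
dimension as the corresponding space over $\Bbbk$, namely
$\dim(I/\Lambda_+I)_\beta\otimes_A\Bbbk-1$.

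Suppose that some entry of $\beta$ is at least $2d-1$. Then $\beta\notin\cC$.
By Proposition~\ref{P:key} and symmetry, the above dimension is zero for every
$\Bbbk$. The module $(\cR/S_+\cR)_\beta$ is finitely generated, so it vanishes
by Nakayama's lemma. Thus $\cR$ is generated by its components of multidegree at
most $(2d-2,\dots,2d-2)$. As $\cR=\sigma(I)$, these are spanned by the stated
elements. This proves~(1).

For (2), apply Proposition~\ref{P:sharp} to $\alpha=(d-1,1,0,\dots,0)$ and any
$\Bbbk$. For (3), apply it to $\alpha=(d-1,\dots,d-1)$ and a field $\Bbbk$ of
characteristic $p$. Here $Q_p(\alpha)$ has lower degree than $Q_p(d)$, and
$\gcd(\alpha)=d-1$ is invertible. In both cases $2\alpha\notin\cC$, since its
first entry is at least $d$ and its second is non-zero. So
$(\cR/S_+\cR)_{2\alpha}\neq0$ over $A$ as well.
\end{proof}

\section{Relations in characteristic zero}\label{S:zero}

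For $\Q$-algebras the set $\cC$ does not depend on $A$, and $\cR$ is obtained
from $\Q$ by base change. So $\rho_A(d,r)=\rho_\C(d,r)$, and we work over $\C$.
The additive functions of weight $\beta$ are the multiples of
$\pi_\beta(g)=c_\beta(\log g)$. This function has degree $|\beta|$. Its leading
form is a non-zero multiple of the only monomial of weight $\beta$ and degree
$|\beta|$.

\begin{lemma}\label{L:2d}
An admissible function of weight $\beta$ and degree $n<|\beta|$ has $n\leq2d$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is such a function with $n>2d$. Write its leading form as a
symmetric $n$-linear form $\psi$ on $\m$. For $f,\eta\in\m$ put
$g_\pm=1+f\pm\varepsilon\eta$. Then
$$\phi\bigl((1+f)^2-\varepsilon^2\eta^2\bigr)
=\phi(g_+)+\phi(g_-)+\partial\phi(g_+,g_-).$$
Take the coefficient of $\varepsilon^2$, and then its part of degree $n-2$ in
$f$. The last term does not contribute, since it has degree at most $2d$. The
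left side gives a linear function of $\eta^2$, and the right side gives
$n(n-1)\psi(\eta,\eta,f,\dots,f)$.

By polarization, $\psi(f_1,\dots,f_n)$ depends on $f_1$ and $f_2$ only through
their product. Hence for $h\in\m$ the $n$ numbers
$\psi(f_1,\dots,hf_i,\dots,f_n)$ are equal. Their sum is zero, because $\psi$ is
invariant by Lemma~\ref{L:lead}. So $\psi$ depends only on the linear parts of
its arguments. This means that $|\beta|=n$, a contradiction.
\end{proof}

The next two lemmas pass between invariants and the forms of \S\ref{S:upper}.

\begin{lemma}\label{L:toform}
Let $\psi$ be a non-zero homogeneous invariant of degree $n$ and weight $\beta$,
with $|\beta|>n$. Then for some $m$ with $1\leq m\leq n$ there is a non-zero
$m$-form of weight at least $|\beta|-n$ and order at most $n$.
\end{lemma}

\begin{proof}
By~\eqref{E:W}, the function $P(F)=\psi(y-F)$ on $\m'$ is non-zero. It is
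homogeneous of degree $m=n-\beta_1$ and has total weight
$|\beta|-\beta_1\geq|\beta|-n>0$. In particular $m\geq1$. Extend $P$ to $H=B'$
by ignoring constant terms, and write $P$ also for the associated symmetric
$m$-form.

Let $b\in\m'$, and let $\chi(T)=\sum_ah_aT^a\in B'[T]$ with $h_0\in\m'$ and
$h_1(0)\neq0$. By the formal inverse function theorem there is an $f\in\m$ with
$$f(\chi(T),x_2,\dots,x_r)=T,$$
and $s(f)=1/h_1(0)$. For $\tau\in\C$, the series $f-\tau b$ vanishes at
$y=\chi(\tau b)$. So~\eqref{E:W} gives
$$P\bigl(\chi(\tau b)\bigr)=h_1(0)^n\,\psi(f-\tau b).$$
Thus $P(\chi(\tau b))$ has degree at most $n$ in $\tau$. By density this holds
for every $\chi\in B'[T]$.

Now take $\chi=\sum_{i=1}^m\lambda_ih_iT^{a_i}$ with arbitrary $h_i\in B'$. The
coefficient of $\lambda_1\cdots\lambda_m$ in $P(\chi(\tau b))$ is
$m!\,\tau^{\sum a_i}P(b^{a_1}h_1,\dots,b^{a_m}h_m)$. It must vanish if
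$\sum a_i>n$.
\end{proof}

\begin{lemma}\label{L:fromform}
Let $P$ be a non-zero $m$-form on $H=\C[[t_1,\dots,t_q]]$ of weight $N$ and
order at most $K$. If $r\geq q+m+1$, there is a non-zero homogeneous invariant
of degree $n=4K+m$ and total weight $n+N$.
\end{lemma}

\begin{proof}
Setting superfluous variables to zero, we may assume that
$B'=H[[w_1,\dots,w_m]]$. Define $D_i\colon B'\to H$ by
$D_iF=(\partial F/\partial w_i)|_{w=0}$. For $f\in\m$ with $s\neq0$, and with
$F$ as in~\eqref{E:W}, put
$$\psi(f)=s^nP(D_1F,\dots,D_mF).$$
This rational function is invariant, since $s$ and $F$ are. It is homogeneous of
degree $n$. Scaling all variables by $\lambda$ replaces $s$ by $\lambda s$ and
$(D_iF)(t)$ by $(D_iF)(\lambda t)$, so the total weight is $n+N$. Taking
$f=y-\sum w_ih_i$ shows that $\psi\neq0$. It remains to show that $\psi$ has no
pole along $s=0$.

Write $f=sy-b-yb'-y^2f_2$ with $b,b'\in\m'$, and let
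$\mathfrak b=(b,b')\subseteq B'$. The equation
$$sF=b+Fb'+F^2f_2|_{y=F}$$
determines an expansion $F=\sum_{a\geq1}s^{-a}F_a$. The coefficients of $F_a$
are polynomials in those of $b$, $b'$ and $f_2$. We have $F_1=b$. Further,
$F_{a+1}$ is the sum of $F_ab'$ and of multiples of products
$F_{a_1}\cdots F_{a_l}$ with $l\geq2$ and $\sum a_i=a$. By induction,
$F_a\in\mathfrak b^{\lceil(a+1)/2\rceil}$. Hence
$D_iF_a\in\bar{\mathfrak b}^{\lceil(a-1)/2\rceil}$, where $\bar{\mathfrak b}$ is
the image of $\mathfrak b$ in $H$.

The ideal $\bar{\mathfrak b}$ has two generators. So $P$ vanishes on
$\bar{\mathfrak b}^{l_1}\times\dots\times\bar{\mathfrak b}^{l_m}$ when
$\sum l_i>2K$. Therefore $P(D_1F_{a_1},\dots,D_mF_{a_m})=0$ when
$\sum a_i>4K+m=n$, and $\psi$ is a polynomial.
\end{proof}

\begin{theorem}\label{T:zero}
There are absolute constants $C_1,C_2>0$ such that, for every non-zero
$\Q$-algebra $A$:
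\begin{enumerate}
\item $\rho_A(d,r)\leq C_2\,d\log^2d$ for all $d\geq2$ and $r\geq1$;
\item $\rho_A(d,r)\geq C_1\,d(\log d/\log\log d)^{3/2}$ for all sufficiently
large $d$ and all $r\geq d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $(\cR/S_+\cR)_\beta\neq0$. By Proposition~\ref{P:dual} there is
an admissible $\phi$ of weight $\beta$ that is not the sum of an additive
function and a function of degree at most $d$. Subtracting a multiple of
$\pi_\beta$, we may assume that its degree $n$ satisfies $d<n<|\beta|$. Then
$n\leq2d$ by Lemma~\ref{L:2d}, and the leading form is invariant by
Lemma~\ref{L:lead}. Lemma~\ref{L:toform} and Main Lemma~\ref{ML} now give
$$|\beta|\leq2d+4Cd\log^2(4d).$$

(2) Let $J$ be the largest integer with $9J^{5J^2}\leq d$. Then $J^2$ is at
least a constant times $\log d/\log\log d$. Take the form of
Proposition~\ref{P:example}. Since $q+m+1\leq d\leq r$, Lemma~\ref{L:fromform}
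gives a non-zero homogeneous invariant $\psi$ of degree $9m$ and total weight
$9m+J^3m$. Let $l=\lfloor(d+1)/(9m)\rfloor\geq1$. Then $\psi^ls^{d+1-9ml}$ is an
invariant of degree $d+1$ and total weight
$$N=d+1+lJ^3m\geq J^3d/18.$$
Scaling the variables separately normalizes $G$, so the weight components of an
invariant are invariant. Let $\phi$ be a non-zero such component, of weight
$\beta$ with $|\beta|=N$. It is admissible by Lemma~\ref{L:lead}. Its degree is
$d+1$, whereas $\pi_\beta$ has degree $N>d+1$. So $\phi$ is not the sum of an
additive function and a function of degree at most $d$. By
Proposition~\ref{P:dual}, $(\cR/S_+\cR)_\beta\neq0$.
\end{proof}

\section{Remarks and applications}\label{S:remarks}

\begin{corollary}\label{C:total}
For every non-zero ring $A$ we have $\rho_A(d,r)\leq2r(d-1)$. Equality holds if
$r\geq2$ and $d$ is a power of a prime that is not invertible in $A$.
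\end{corollary}

\begin{proof}
This follows from parts (1) and (3) of Theorem~\ref{T:main}.
\end{proof}

If redundant generators are allowed, the choice of $\sigma$ can be avoided. We
then get one presentation that works for all $A$.

\begin{corollary}\label{C:uniform}
Let $\mathbf b=(2d-2,\dots,2d-2)$. For every ring $A$,
$$\Gamma^d\cong A[X_\beta:0\neq\beta\leq\mathbf b]\big/
\bigl(z_\nu:|\nu|>d,\ \mdeg z_\nu\leq\mathbf b\bigr).$$
\end{corollary}

\begin{proof}
The polynomial ring on the right is obtained from $S$ by adjoining the $Y_\beta$
with $\beta\leq\mathbf b$. The kernel of its map to $\Gamma^d$ is generated by
$\cR$ and these $Y_\beta$. By Theorem~\ref{T:main} it is therefore generated in
multidegrees at most $\mathbf b$. In these multidegrees the ring agrees with
$\Lambda$, and the kernel agrees with $I$.
\end{proof}

\begin{remark}
The relations are computable from a product formula. Write
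$1+\sum c_\alpha x^\alpha=\prod_{\alpha\neq0}(1+w_\alpha x^\alpha)$, where the
$w_\alpha$ are integer polynomials in the $c_\alpha$. Then
$$\sum_\nu c^\nu z_\nu=\prod_{\alpha\neq0}\ \sum_{k\geq0}e_k(x^\alpha)w_\alpha^k.$$
Each $e_k(x^{n\alpha})$ with $\gcd(\alpha)=1$ is a universal polynomial in the
$X_{i\alpha}=e_i(x^\alpha)$, by the theory of ordinary symmetric functions. Over
a field, Lemma~\ref{L:split} then reduces the extraction of a minimal set of
relations to linear algebra in the multidegrees $\beta\leq\mathbf b$.
\end{remark}

\begin{remark}
Theorem~\ref{T:zero} shows that $\sup_r\rho_\Q(d,r)=d^{1+o(1)}$, but leaves the
exponent of $\log d$ between $3/2$ and $2$. By
Lemmas~\ref{L:2d}--\ref{L:fromform}, closing this gap amounts to finding the
largest weight of a non-zero $m$-form of order $O(m)$. In positive
characteristic we have determined $\rho_A(d,r)$ for $r\geq2$ only when $d$ is a
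power of the characteristic.
\end{remark}

\end{document}
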